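\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Variable degeneracy one below the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu, Wang and Wang determined when a valued cover $(H,f)$ of a graph $G$ has a strictly $f$-degenerate transversal, provided that the values at each vertex $v$ add up to at least $\deg_G(v)$. We go below this threshold. Let $\omega(v)$ be the order of a largest clique containing $v$. We prove that there is an absolute constant $C$ such that a strictly $f$-degenerate transversal exists whenever $f\le m$ and the values at each vertex $v$ add up to at least $\max\{\deg_G(v)-1,\ \omega(v),\ Cm\}$. Neither of the first two terms can be decreased, and the third has the right order of magnitude. No condition involves the maximum degree. This is a degree type theorem of Borodin--Kostochka kind for variable degeneracy. To our knowledge it is new even for list coloring and DP-coloring.
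\end{abstract}

{\bf Keywords}: Variable degeneracy; DP-coloring; Borodin--Kostochka conjecture; List vertex arboricity

{\bf MSC2020}: 05C15

\section{Introduction}
Graphs are finite and have no loops or parallel edges. We write $N(v)$ for the neighborhood of a vertex $v$, and $\omega(v)$ for the order of a largest clique containing $v$.

Given a nonnegative integer $f(v)$ for each vertex, a graph is \textbf{strictly $f$-degenerate} if it has no nonempty subgraph in which every vertex $v$ has degree at least $f(v)$. The notion is due to Borodin, Kostochka and Toft \cite{BKT}. A graph is \textbf{$(t_1,\dots,t_s)$-partitionable} if its vertices can be split into $s$ classes so that the $i$th class induces a strictly $t_i$-degenerate graph.

A \textbf{cover} $H$ of a graph $G$ is obtained by replacing each vertex $v$ with an independent set $X_v=\{(v,1),\dots,(v,s)\}$, and each edge $uv$ with a possibly empty matching between $X_u$ and $X_v$. The elements of $X_v$ are the \textbf{colors} of $v$. In a \textbf{valued cover} $(H,f)$, each color $x$ has a nonnegative integer \textbf{value} $f(x)$, and we put
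\[
f(X_v)=f(v,1)+\dots+f(v,s).
\]
A \textbf{strictly $f$-degenerate transversal} consists of one color from each $X_v$, chosen so that these colors induce a strictly $f$-degenerate subgraph of $H$.

Lu, Wang and Wang \cite{LWW} used these transversals to treat several coloring problems at once. Values in $\{0,1\}$ give the DP-coloring of Dvo\v{r}\'ak and Postle \cite{DP}, and with it list coloring and signed coloring. If every matching joins $(u,i)$ to $(v,i)$ for all $i$, one obtains partitions into subgraphs of prescribed degeneracy, including the list version of vertex arboricity.

The main theorem of \cite{LWW} settles the case $f(X_v)\ge\deg_G(v)$. The subject of this paper is the case $f(X_v)\ge\deg_G(v)-1$. Section~\ref{sec:main} recalls earlier results, states our theorem and shows that it is sharp. Sections~\ref{sec:red}--\ref{sec:proof} contain the proof. Applications are collected in Section~\ref{sec:app}, and the questions that we leave open are in Section~\ref{sec:open}.

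\section{Degree type result}\label{sec:main}
The following theorem unifies the degree type results for variable degeneracy \cite{BKT} and for DP-coloring \cite{BKP}. Kostochka, Schweser and Stiebitz \cite{KSS} proved a version for multigraphs.

\begin{theorem}[Lu, Wang and Wang \cite{LWW}]\label{LWW}
Let $(H,f)$ be a valued cover of a connected graph $G$ with $f(X_v)\ge\deg_G(v)$ for all $v$. A strictly $f$-degenerate transversal fails to exist exactly when $(H,f)$ is constructible.
\end{theorem}

Constructible covers are glued together from certain covers of complete graphs and cycles, and from covers with one color of positive value at each vertex. We shall not need their definition.

For ordinary coloring, Borodin and Kostochka \cite{BK} conjectured that a graph with maximum degree $\Delta\ge9$ and no $K_\Delta$ is $(\Delta-1)$-colorable. Reed \cite{Reed} proved this for large $\Delta$, and a recent preprint of H.~Wang \cite{Wang} gives a proof for all $\Delta\ge9$. Choi, Kierstead and Rabern \cite{CKR} extended Reed's theorem to list coloring, and it is now known for DP-coloring.

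\begin{theorem}[Dvo\v{r}\'ak, Kang and Mik\v{s}an\'ik \cite{DKM}]\label{DKM}
If $\Delta\ge3\cdot10^9$, then every graph with maximum degree at most $\Delta$ and no $K_\Delta$ is DP-$(\Delta-1)$-colorable.
\end{theorem}

These results give every vertex $\Delta-1$ colors, whatever its degree. For lists that depend on the degree, the closest result we know is due to Kelly and Postle \cite{KP}. When $\Delta$ is large, lists of size $\frac{329}{330}(\deg_G(v)+1)+\frac1{330}\omega(v)$ suffice, provided that they also have size at least $\omega(v)+\log^{10}\Delta$. For degenerate classes there is a negative result. Abu-Khzam, Feghali and Heggernes \cite{AFH} showed that $(t_1,t_2)$-partitionability is NP-complete for maximum degree $\Delta\ge6$ and positive $t_1,t_2$ with $t_1+t_2=\Delta-1$. So a simple answer below the degree cannot be expected when a few colors carry all of the value.

Our main result is the following.

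\begin{theorem}\label{MAIN}
There is an absolute constant $C$ with the following property. Let $m$ be a positive integer, and let $(H,f)$ be a valued cover of a graph $G$ with values in $\{0,1,\dots,m\}$. If
\begin{equation}\label{cond}
f(X_v)\ \ge\ \max\{\deg_G(v)-1,\ \omega(v),\ Cm\}\qquad\text{for each }v\in V(G),\tag{$*$}
\end{equation}
then $H$ has a strictly $f$-degenerate transversal.
\end{theorem}

Our constant is very large. Thus Theorem~\ref{MAIN} does not improve the numerical threshold in Theorem~\ref{DKM}, and it does not replace Theorem~\ref{LWW} for covers that violate \eqref{cond}. Apart from the value of $C$, each of the three terms in \eqref{cond} is best possible. The term $\omega(v)$ cannot be decreased, because $K_{k+1}$ is not $(t_1,\dots,t_s)$-partitionable when $\sum t_i=k$. The next proposition deals with the other two terms.

\begin{proposition}\label{sharp}
\begin{enumerate}[label=(\roman*)]
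\item If $\sum t_i=k\ge3$, then the join of $K_{k-2}$ and $C_5$, which has maximum degree $k+2$ and clique number $k$, is not $(t_1,\dots,t_s)$-partitionable.
\item For every $m\ge1$, some graph with maximum degree $3m+1$ and clique number $3m$ is not $(m,m,m)$-partitionable.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Suppose that class $i$ of a partition contains $t_i-r_i$ vertices of $K_{k-2}$. Then $r_i\ge0$ and $\sum r_i=2$, and the part of $C_5$ in class $i$ is strictly $r_i$-degenerate. But $C_5$ is neither a forest nor bipartite.

(ii) For $1\le i\le4$, let $J_i$ be the join of $K_{3m-1}$ and three independent vertices $v_{ij}$, $j\ne i$, called tips. For each pair $i,j$, match the two tips of $J_i$ other than $v_{ij}$ with the two tips of $J_j$ other than $v_{ji}$. The resulting graph is $(3m+1)$-regular and has clique number $3m$. In an $(m,m,m)$-partition, each copy of $K_{3m-1}$ meets the classes in $m$, $m$ and $m-1$ vertices, and all three of its tips lie in the last of these classes. This class is the same for two of the copies. Their $2(m-1)$ clique vertices in it, together with the four tips matched between them, form an $m$-regular subgraph, a contradiction.
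\end{proof}

We derive Theorem~\ref{MAIN} from a structural statement. From now on $m$ is fixed.

\begin{definition}
The \textbf{excess} of a vertex in a valued cover is $\ex(v)=f(X_v)-\deg(v)$. An \textbf{$m$-cover} is a valued cover with all values at most $m$ and all excesses at least $-1$. A nonempty graph is \textbf{reducible} if each of its $m$-covers has a strictly $f$-degenerate transversal.
\end{definition}

This is the analogue for covers of the $d_1$-choosable graphs of Cranston and Rabern \cite{CR}.

\begin{theorem}\label{STRUCT}
There is an absolute constant $C\ge2$ such that every nonempty graph $G$ with $\deg_G(v)\ge\max\{\omega(v)+1,Cm\}$ for all $v$ has a reducible induced subgraph.
\end{theorem}

As in \cite{Reed,CKR,DKM}, reducible subgraphs are used to turn dense parts of $G$ into cliques, and the Local Lemma is then applied. The main additional difficulty is that a vertex of large degree may affect arbitrarily many events at vertices of small degree. For vertices outside large cliques we overcome this in Lemma~\ref{order}. For the cliques, we make no random choice at such a vertex, and instead let each clique choose the right moments to act while its neighbors are being colored.

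\section{Reducible subgraphs}\label{sec:red}
We build transversals one vertex at a time. To \textbf{color} $v$, choose $x\in X_v$ with $f(x)>0$, subtract one from the value of each neighbor of $x$ that has positive value, and delete $v$ and $X_v$. All vertices can be colored in some order if and only if there is a strictly $f$-degenerate transversal. Indeed, both statements say that the chosen colors can be ordered so that each $x$ has fewer earlier neighbors than its original value.

The symbols $\deg$, $f$ and $\ex$ refer to the current graph and cover. Coloring a vertex never lowers the excess of another, so an $m$-cover remains an $m$-cover. In an $m$-cover, any vertex with two uncolored neighbors can be colored. A vertex is \textbf{saved} when its excess increases.

\begin{proof}[Proof of Theorem~\ref{MAIN} from Theorem~\ref{STRUCT}]
Let $G$ be a counterexample with fewest vertices. Every proper induced subgraph can be colored, so every excess is $0$ or $-1$. Take two copies of $G$, and join each vertex of excess $0$ to its copy. In the resulting graph $G^*$, both copies of $v$ have degree $f(X_v)+1$. The new edges lie in no triangle, so Theorem~\ref{STRUCT} gives a reducible subgraph $G^*[W^*]$. We may assume that $W=W^*\cap V(G)$ is nonempty.

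Color $G-W$. Afterwards $f(X_v)\ge\deg_{G^*[W^*]}(v)-1$ for each $v\in W$. Hence the remaining cover of $G[W]$ extends to an $m$-cover of $G^*[W^*]$: use empty matchings on the other edges, give the other vertices enough colors of value one, and pad with colors of value zero. So $W$ can be colored too, a contradiction.
\end{proof}

A set $A$ of uncolored vertices is \textbf{free} if, however all the other vertices are colored, $A$ can be colored afterwards. The empty set is free, and our aim is always to show that the set of all uncolored vertices is free. Free sets are enlarged by the following rule.
\begin{quote}
Let $A$ be free. If the cover restricted to $W$ can be colored whenever all vertices outside $A\cup W$ have been colored, then $A\cup W$ is free.
\end{quote}
To see this, take such a coloring of $W$, omit the steps that color $A\cap W$, and finish with $A$. In the restricted cover, a vertex $v\in W$ has excess at least $\ex(v)+|N(v)\cap(A\setminus W)|$. In particular, a single vertex $v$ may be added to $A$ if $\ex(v)+|N(v)\cap A|\ge1$. In an $m$-cover, two neighbors in $A$ are always enough.

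For a neighbor $u$ of $z$ and a color $x\in X_z$, let $f_u(x)$ be the value of the neighbor of $x$ in $X_u$, or $0$ if there is none. The next proof uses the random order familiar from the Caro--Wei bound.

\begin{lemma}\label{save}
In an $m$-cover, let $S\subseteq N(z)$, and put $w(u)=\max\{m,|N(u)\cap S|+1\}$ for $u\in S$. Then $z$ can be saved by coloring at most $m+1$ vertices of $S$ in each of the following cases:
\[
\text{\rm(i)}\quad\sum_{u\in S}\frac{f_u(x)}{w(u)}>f(x)\ \text{ for some }x\in X_z;\qquad\qquad
\text{\rm(ii)}\quad\sum_{u\in S}\frac{f(X_u)}{w(u)}>f(X_z).
\]
\end{lemma}
\begin{proof}
(i) Order $S$ at random, and keep $u$ if fewer than $f_u(x)$ of its neighbors precede it. Since $f_u(x)\le m$, this has probability at least $f_u(x)/w(u)$. So some order keeps at least $f(x)+1$ vertices. Color the first $f(x)+1$ of them, in order, with the neighbors of $x$. The degree of $z$ drops by $f(x)+1$, while $f(X_z)$ drops by only $f(x)$.

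(ii) If some $u\in S$ has a color of positive value with no neighbor in $X_z$, use that color. Otherwise $\sum_x f_u(x)=f(X_u)$ for all $u\in S$, and (i) applies.
\end{proof}

When $|S|=m$, condition (ii) says that the average of $f(X_u)$ over $S$ exceeds $f(X_z)$. This gives the form that we use most often. For $m=1$ it is the saving operation behind the weak degeneracy of Bernshteyn and Lee \cite{BL}.

\begin{corollary}\label{gap}
In an $m$-cover, let $S$ be a set of $m$ neighbors of $z$. Then $z$ can be saved by coloring a subset of $S$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\deg(u)\ge\deg(z)+\ex(z)+2$ for all $u\in S$;
\item $\ex(z)=0$, $\deg(u)\ge\deg(z)+1$ for all $u\in S$, and $\ex(u)\ge0$ for some $u\in S$.
\end{enumerate}
\end{corollary}

Coloring a common neighbor of $u$ and $z$ does not change $\deg(u)-\deg(z)$. So if $N(z)$ contains a clique of $jm$ vertices of degree at least $\deg(z)+j$, then repeated use of (a) raises $\ex(z)$ to at least $j-1$.

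\begin{lemma}\label{one}
Let a graph consist of a clique $K$ with $|K|\ge100m$ and a vertex $y$ with at least four neighbors and at least one non-neighbor in $K$. An $m$-cover of this graph can be colored if
\begin{enumerate}[label=(\roman*)]
\item two neighbors of $y$ have nonnegative excess, or
\item one neighbor of $y$ has nonnegative excess, and $y$ has two non-neighbors.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be a neighbor of $y$ with $\ex(z)\ge0$. It suffices to raise $\ex(y)$ to $1$ while leaving $z$ and another neighbor $z'$ of $y$ uncolored. Then $y$, $z$, $z'$ and the rest of $K$ become free in this order.

Suppose that $y$ has at least $|K|/2$ non-neighbors. Color neighbors of $y$ until only four remain, including $z$. As long as $\ex(y)\le0$ we have $f(X_y)\le4$, while $f(X_u)>4m$ for each neighbor $u$ of $y$. Apply Lemma~\ref{save}(ii) at most twice, with $|S|=1$.

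Otherwise $y$ has more than $50m$ neighbors. If it has $k$ non-neighbors, each of its neighbors has degree $\deg(y)+k$. For $k\ge2$, use Corollary~\ref{gap}(a). For $k=1$, there is a neighbor $u\ne z$ with $\ex(u)\ge0$. Use (a) to reach $\ex(y)\ge0$ without coloring $u$ or $z$, and then, if necessary, use (b) with $u\in S$.
\end{proof}

\begin{lemma}\label{dense}
Let $D$ be a graph on $n\ge1000m$ vertices in which each vertex has at most $n/100$ non-neighbors. Then either $D-v$ is complete for some $v$, or $D$ has a reducible induced subgraph.
\end{lemma}
\begin{proof}
Assume that no $D-v$ is complete.

\medskip\noindent\textbf{Case 1.} Two vertices $z,z'$ have at least two non-neighbors each.

Let $F$ consist of $z$, $z'$ and two non-neighbors of each, so $|F|\le6$. Given an $m$-cover of $D$, we raise $\ex(z)$ and $\ex(z')$ to $1$ by at most four applications of Lemma~\ref{save}, without coloring $F$. At most $8m$ vertices are colored in all.

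Suppose that currently $\ex(z)\le0$, and let $S=N(z)\setminus F$. Since $|S|\ge n/2$, each vertex has at most $|S|/50$ non-neighbors in $S$. Thus $w(u)=|N(u)\cap S|+1$ lies between $0.98|S|$ and $|S|$, and $f(X_u)\ge w(u)+|N(u)\cap F|-2$. Therefore
\[
\sum_{u\in S}\frac{f(X_u)}{w(u)}\ \ge\ |S|+0.98|F|-\frac2{0.98}\ >\ |S|+|F|-3\ \ge\ \deg(z)\ \ge\ f(X_z),
\]
and $z$ can be saved. The same holds for $z'$. Now $z$ and $z'$ become free, then their common neighbors, of which there are at least $n/2$, and then all other vertices. So $D$ is reducible.

\medskip\noindent\textbf{Case 2.} At most one vertex has two or more non-neighbors.

The components of the complement of $D$ are stars, and at least two of them contain an edge. So there are non-edges $ab$ and $cd$ whose ends induce a $4$-cycle. The common neighbors of these four vertices are covered by two cliques, so they contain a clique $Q$ with $|Q|\ge400m$. We show that $D[Q\cup\{a,b,c,d\}]$ is reducible. Take an $m$-cover of it, and let $Q$ always denote the uncolored part of the clique.

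By Corollary~\ref{gap}(a), we can give $a,b,c,d$ nonnegative excess by coloring at most $4m$ vertices of $Q$. If one of the four now has positive excess, or can be saved by coloring at most $m+1$ vertices of $Q$, then all four become free along the cycle, and $Q$ follows. So assume otherwise.

Then $f(X_c)=|Q|+2\le f(X_u)$ for all $u\in Q$, and each color of $u$ with positive value has a neighbor in $X_c$. By Lemma~\ref{save}(i), the average of $f_u(x)$ over any $m$ vertices $u\in Q$ is at most $f(x)$, for each $x\in X_c$. Summing over $x$ shows that equality always holds. Hence $f_u(x)=f(x)$ for all $u\in Q$.

Fix $x\in X_c$ with $t=f(x)>0$, and let $x_u$ be its neighbor in $X_u$. The colors $x_u$ are pairwise adjacent. For if $x_u$ and $x_v$ were not, we could color $u$, then $t-1$ other vertices of $Q$, and then $v$, all with neighbors of $x$, and this would save $c$.

The same statements hold for $d$. Fix $u\in Q$, and let $x'\in X_d$ be the neighbor of $x_u$. Then $f(x')=t$. For $v\in Q\setminus\{u\}$, the neighbor of $x'$ in $X_v$ is adjacent to $x_u$, so it is $x_v$. Now color $c$ with $x$, then $t-1$ vertices $v\in Q$ with $x_v$, and then $d$ with $x'$. This is possible because $c$ and $d$ are nonadjacent, and it saves every remaining vertex of $Q$. All excesses are now nonnegative. Corollary~\ref{gap}(b) raises $\ex(a)$ to $1$ if necessary, and then $a$, $Q$ and $b$ become free.
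\end{proof}

\begin{lemma}\label{two}
Let $K$ be a largest clique of a graph with vertex set $K\cup\{y,y'\}$, where $y,y'\notin K$ are distinct and $|K|\ge3000m$. If $y$ and $y'$ have at least eight neighbors each in $K$, and a common neighbor in $K$, then the graph has a reducible induced subgraph.
\end{lemma}
\begin{proof}
Let $y$ and $y'$ have $c\ge1$ common neighbors in $K$. No single vertex covers all non-edges, so there are two disjoint non-edges or three independent vertices. In either case we get at most four vertices, including $y$ and $y'$. If $c\ge|K|/3$, apply Lemma~\ref{dense} to these vertices together with the common neighbors.

Otherwise we may assume that $y'$ has at least $|K|/3$ non-neighbors in $K$. We color an arbitrary $m$-cover of the whole graph. Among the neighbors of $y'$ in $K$, mark four neighbors of $y$ and two non-neighbors of $y$, or as many as exist. Set aside two unmarked ones, and color the other unmarked ones. Now $\deg(y')\le9$, and each vertex $u$ set aside has $f(X_u)>9m$. Using these two vertices in Lemma~\ref{save}(ii), one at a time, raise $\ex(y')$ to $1$. Then $\{y'\}$ is free.

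Let $K'$ be the uncolored part of $K$. It contains at least four neighbors and at least one non-neighbor of $y$, and it contains two non-neighbors if $c=1$. The marked vertices have nonnegative excess in the cover restricted to $K'\cup\{y\}$. So Lemma~\ref{one} applies.
\end{proof}

\section{Finding a large clique}\label{sec:sparse}
In this section and the next, $d(v)$ denotes the degree of $v$ in $G$ before any vertex is colored.

We use the theorem of Beck and Fiala \cite{BF} in the following form. Suppose that each element of a finite set $L$ lies in at most $t$ members of a family of subsets, and let $0\le p\le1$. Then some $L'\subseteq L$ satisfies $\big||E\cap L'|-p|E|\big|\le t$ for every member $E$.

\begin{lemma}\label{order}
Let $G$ have minimum degree at least $2000m$ and no reducible induced subgraph. Then there are sets $N^-(v)\subseteq N(v)$, each omitting at most three neighbors of $v$, such that
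\[
\sum_{v:\ y\in N^-(v)}d(v)^{-9}\le1\qquad\text{for every vertex }y.
\]
\end{lemma}
\begin{proof}
We claim that for each nonempty $Y\subseteq V(G)$ and each $n$, fewer than $n^6|Y|$ vertices outside $Y$ have degree $n$ and at least four neighbors in $Y$.

Suppose not, and take an independent set of at least $n^5|Y|/2$ such vertices. Choose disjoint $Y_1,Y_2\subseteq Y$ at random, putting each vertex of $Y$ in either set with probability $1/n$. A vertex of the independent set has exactly two neighbors in each of $Y_1,Y_2$ with probability at least $n^{-4}(1-2/n)^n\ge n^{-4}/10$. So for some choice, the set $L$ of vertices with this property has size at least $n|Y|/20\ge100m|Y|$. As long as some $y\in Y_1\cup Y_2$ has fewer than $100m$ neighbors in $L$, delete $y$ together with these neighbors. At the end $L$ is nonempty, and each remaining $y$ has $\ell(y)\ge100m$ neighbors in $L$. The Beck--Fiala theorem with $t=4$ and $p=1/(10m)$ gives $L'\subseteq L$ in which each $y$ has at least $2$ and at most $\ell(y)/(5m)$ neighbors.

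Take an $m$-cover of $G[Y_1\cup Y_2\cup L]$, and color the vertices $y\in Y_1$ in turn as follows. A neighbor $u\in L'$ of $y$ with $\ex(u)\le0$ has at most four colors of positive value. The colors of $y$ adjacent to such colors have total value at most $4\ell(y)/5<\ell(y)-1\le f(X_y)$. So we can color $y$ in a way that saves all these neighbors $u$. When $Y_1$ has been colored, every vertex of $L'$ has positive excess. Then $L'$, $Y_2$ and $L\setminus L'$ become free in this order. So the subgraph is reducible, and this contradiction proves the claim.

For nonempty $Y$, the claim gives
\[
\sum_{y\in Y}\ \sum_{\substack{v\in N(y)\\|N(v)\cap Y|\ge4}}d(v)^{-9}\ \le\ |Y|\sum_{n\ge2000}(n^6+1)n^{-8}\ \le\ |Y|.
\]
Start with $Y=V(G)$, and repeatedly remove a vertex $y$ whose inner sum is at most one. Let $N^-(v)$ consist of all neighbors of $v$ except the last three to be removed.
\end{proof}

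We need the following consequence of the Local Lemma.

\begin{lemma}\label{LLL}
For each $c>0$ there is $n_0$ with the following property. Consider finitely many independent random variables with finite ranges, and finitely many events $E_i$. Let $E_i$ be determined by a set $V_i$ of variables, and have a \textbf{size} $n_i\ge n_0$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item for each $i$ there is a set $D_i$ of at most $3n_i$ variables such that $E_i$ has probability at most $e^{-cn_i}$, conditionally on any values of the variables outside $D_i$;
\item $\sum_{i:\,\xi\in V_i}n_i^{-9}\le3$ for each variable $\xi$.
\end{enumerate}
Then with positive probability no $E_i$ occurs.
\end{lemma}
\begin{proof}
Let $x_i=e^{-cn_i/2}$ and $\Gamma(i)=\{j\ne i:V_j\cap D_i\ne\emptyset\}$. For large $n_0$ we have $x_j\le\min\{1/2,\,cn_j^{-9}/36\}$, so $\sum_{j\in\Gamma(i)}x_j\le cn_i/4$. For any set $J$ of indices outside $\Gamma(i)\cup\{i\}$, it follows that
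\[
\Pr\Big(E_i\ \Big|\ \bigcap_{j\in J}\overline{E_j}\Big)\le e^{-cn_i}\le x_i\prod_{j\in\Gamma(i)}(1-x_j).
\]
This is the hypothesis of the general Local Lemma in its lopsided form; see \cite[Section 5.1]{AS}.
\end{proof}

The next proof compares each vertex with its neighbors of larger degree, an idea also used in \cite{KP}.

\begin{proposition}\label{sparse}
There is an absolute constant $C_0$ such that every nonempty graph $G$ with minimum degree at least $C_0m$ and no reducible induced subgraph has a nonempty clique $Q$ with $d(v)\le1.005|Q|$ for all $v\in Q$.
\end{proposition}
\begin{proof}
Suppose that there is no such clique. We show that $G$ is reducible. Put $\gamma=10^{-3}$ and $\eps=10^{-8}$, and let $C_0$ be large.

Go through the vertices in order of nondecreasing degree. At $z$, let $U(z)$ be the set of later neighbors of $z$ that lie in at most one of the pools defined so far. If $|U(z)|\ge(1-10\eps)d(z)$, call $z$ a \textbf{seed} and $U(z)$ its \textbf{pool}. Each vertex lies in at most two pools.

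Let $z$ be a seed and $n=d(z)$. Give $u\in U(z)$ the weight $\lambda(u)=1+\gamma$ if it has at least $\gamma d(u)$ neighbors outside $U(z)$, and $\lambda(u)=1$ otherwise. A vertex $u$ of weight one has more than $(1-\gamma)d(u)\ge(1-\gamma)n$ neighbors in $U(z)$. So it has degree at most $n/(1-\gamma)$ and at most $\gamma n$ non-neighbors in $U(z)$. If there were $(1-2\gamma)n$ such vertices, Lemma~\ref{dense} would give a clique of at least $(1-3\gamma)n$ of them, contrary to our assumption. Hence at least $\gamma n$ vertices have weight $1+\gamma$, and $U(z)$ has total weight at least $(1+0.9\gamma^2)n$.

Independently, give each vertex that is not a seed the label $1$ or $2$, each with probability $\eps$, and otherwise no label. Call a seed $z$ \textbf{primary} if its pool contains at most one seed. For primary $z$, let $S(z)$ consist of those $u\in U(z)\cap N^-(z)$ whose label is $i$, where $U(z)$ is the $i$th pool containing $u$. These sets are disjoint. We require that
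\begin{itemize}
\item at most $3\eps d(v)$ vertices of $N^-(v)$ are labeled, for every vertex $v$;
\item for each primary seed $z$ with $n=d(z)$, the set $S(z)$ has weight at least $\eps(1+\gamma^2/2)n$, and each $u\in U(z)$ has at most $\eps|N(u)\cap U(z)|+\eps^2n$ neighbors in $S(z)$.
\end{itemize}
The requirements at $v$ depend only on the labels in $N^-(v)$. By Hoeffding's inequality they fail with probability at most $e^{-cd(v)}$, for an absolute $c>0$. By Lemmas~\ref{order} and~\ref{LLL}, some labeling meets all of them. Each vertex $v$ then has at most $4\eps d(v)$ labeled neighbors.

Take an $m$-cover of $G$. For each primary seed $z$ in turn, we raise $\ex(z)$ to $1$ by applying Lemma~\ref{save}(ii) at most twice to the uncolored part $S$ of $S(z)$. Only labeled vertices get colored, so each $u\in S$ satisfies
\[
f(X_u)\ge(1-5\eps)d(u),\qquad w(u)\le\frac{\eps d(u)}{\lambda(u)}+2\eps^2n\le(1+4\eps)\frac{\eps d(u)}{\lambda(u)}.
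\]
At most $m+1$ vertices of $S(z)$ have been used, so $S$ has weight at least $\eps(1+\gamma^2/3)n$. As long as $\ex(z)\le0$, we get the required inequality
\[
\sum_{u\in S}\frac{f(X_u)}{w(u)}\ge(1-9\eps)(1+\gamma^2/3)n>n\ge f(X_z).
\]

Now the primary seeds become free. Every other seed is adjacent to two later seeds, so all seeds become free, from last to first. The uncolored vertices that lie in two pools follow. Any remaining vertex $v$ is not a seed, so more than $10\eps d(v)$ of its neighbors are earlier or lie in two pools. At least two of these are uncolored. Thus the remaining vertices become free, from first to last.
\end{proof}

\section{Proof of Theorem~\ref{STRUCT}}\label{sec:proof}
Let $C$ be a sufficiently large absolute constant. Suppose that $G$ satisfies the hypothesis of Theorem~\ref{STRUCT} and has no reducible induced subgraph. We show that $G$ itself is reducible.

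\subsection{Cells}
A nonempty clique $Q$ is \textbf{tight} if $d(v)\le1.01|Q|$ for all $v\in Q$. Let $\mathcal Q$ be a maximal family of disjoint tight cliques. We go through $\mathcal Q$ in order of nondecreasing size, and from some of its members $Q$ we extract a \textbf{cell} $B\subseteq Q$, with parameter $n(B)=|Q|$.

A vertex is \textbf{heavy} if, for some integer $n\ge1$, it has at least $2n$ neighbors in cells with parameter at most $n$. For a vertex of $Q$, only $n\le0.505|Q|$ can matter, so we know whether it is heavy when $Q$ is reached. If $Q$ has at least two heavy vertices, it gives no cell. Otherwise let $K$ be a largest clique of $G$ meeting $Q$. The cell $B$ consists of the vertices of $Q\cap K$ that are not heavy, and we put $K(B)=K$.

When the cell is clear, we write $n$ and $K$ for $n(B)$ and $K(B)$. The set $Q\cup K$ lies in the closed neighborhood of a vertex of $Q$, so
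\[
0.98n\le|B|\le n\le|K|\le1.02n.
\]
The neighbors of $v\in B$ outside $K$ are its \textbf{outer neighbors}.

\begin{lemma}\label{cells}
\begin{enumerate}[label=(\alph*)]
\item Each vertex of a cell has at least two outer neighbors.
\item Each vertex of $K$ is adjacent to at most one vertex outside $K$ that has eight or more neighbors in $K$.
\item $|K(B)\cap K(B')|\le7$ for distinct cells $B,B'$.
\item The vertices outside the cells can be listed so that each such vertex $v$ is heavy, or has two neighbors earlier in the list, both heavy, or has at least $d(v)/1000$ neighbors that lie in cells or are earlier in the list.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $d(v)\ge\omega(v)+1\ge|K|+1$. A clique larger than $K$ inside $K\cup\{y,y'\}$ would meet $Q$, so (b) follows from Lemma~\ref{two}.

If (c) fails, then $|K(B')\setminus K(B)|\le1$ by (b). So all but at most one vertex of $B'$ lie in $K(B)\setminus B$, and $0.98n(B')\le0.04n(B)+1$. The same holds with $B$ and $B'$ exchanged, which is impossible.

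For (d), list the heavy vertices first and continue as long as possible. Let $U$ be the set of unlisted vertices outside the cells. It meets no member of $\mathcal Q$, and each $v\in U$ has at least $0.999d(v)$ neighbors in $U$. If $U$ is nonempty, Proposition~\ref{sparse} applied to $G[U]$ gives a clique that is tight in $G$. This contradicts the maximality of $\mathcal Q$.
\end{proof}

\subsection{Special cells}
Put $\tau=10^4$. A vertex outside $K(B)$ is \textbf{large} for $B$ if it has at least $\tau$ neighbors in $B$, and \textbf{small} otherwise. By Lemma~\ref{cells}(b), there are at most $n/\tau$ large vertices. A cell is \textbf{ordinary} if at least $n/4$ of its vertices have two or more small outer neighbors, and \textbf{special} otherwise.

In a special cell $B$, at least $0.73n$ vertices have exactly two outer neighbors, one large and one small. We call these the \textbf{pole} and the \textbf{partner} of the vertex. A partner has at most seven neighbors in $K$. Let $B_1$ consist of those of these vertices whose pole is the pole of at least four of them. Then $|B_1|\ge0.7n$.

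Form a set $\Pi(B)$ by taking, for each pole $y$ of a vertex of $B_1$, the vertex $y$, four of its neighbors in $B_1$, and one of its non-neighbors in $K$. Put $R(B)=B_1\setminus\Pi(B)$. Then
\[
|\Pi(B)|\le6n/\tau\qquad\text{and}\qquad|R(B)|\ge n/2.
\]
For a family $\mathcal G$ of special cells, let $\Pi(\mathcal G)=\bigcup_{B\in\mathcal G}\Pi(B)$. Let $\Pi$ be this union over all special cells.

If $B'\ne B$ is special, then $B_1$ is disjoint from $K(B')\cup\Pi(B')$. Indeed, a vertex $v\in B_1$ has only two neighbors outside $K(B)$, so $v\notin K(B')$ by Lemma~\ref{cells}(c). By symmetry $B'_1$ misses $K(B)$. So $v$ has at most two neighbors in $B'_1$, and is not one of the poles in $\Pi(B')$. In particular $R(B)\cap\Pi=\emptyset$.

\begin{lemma}\label{release}
Let $B$ be special. Consider an $m$-cover of an induced subgraph of $G$ that contains $\Pi(B)$ and meets $K(B)$ in a set $K'$ with $|K'|\ge100m$. Let $A$ be free. Suppose that there are two vertices in $R(B)\cap K'$, each of which has nonnegative excess or has its partner in $A$. Then $A\cup K'\cup\Pi(B)$ is free.
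\end{lemma}
\begin{proof}
Let $y,y'$ be the poles of the two vertices. If $y=y'$, then Lemma~\ref{one}(i) allows us to add $K'\cup\{y\}$ to $A$. If $y\ne y'$, then the four chosen neighbors of $y'$ are non-neighbors of $y$, and we use Lemma~\ref{one}(ii). Every other pole in $\Pi(B)$ has four neighbors in $K'$.
\end{proof}

\begin{lemma}\label{acyclic}
The special cells can be ordered so that, for each special cell $B$, at least $n(B)/4$ vertices of $R(B)$ have a partner that lies outside $\Pi$ or in $\Pi(B')$ for an earlier cell $B'$.
\end{lemma}
\begin{proof}
Try to choose the cells one after another. If this fails, the remaining cells form a nonempty family $\mathcal G_0$ such that, for each $B\in\mathcal G_0$, the set $R_0(B)$ of vertices of $R(B)$ with partner in $\Pi(\mathcal G_0)$ has size at least $n(B)/4$. Choose a minimal nonempty $\mathcal G\subseteq\mathcal G_0$ such that, for each $B\in\mathcal G$, at least $n(B)/8$ vertices of $R_0(B)$ have their partner in $\Pi(\mathcal G)$. Put
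\[
W=\Pi(\mathcal G)\cup\bigcup_{B\in\mathcal G}R_0(B).
\]
We obtain a contradiction by coloring an arbitrary $m$-cover of $G[W]$.

The partner of a vertex of $R_0(B)$ lies in $W$ exactly when it lies in $\Pi(\mathcal G)$. In $G[W]$, the vertices of $R_0(B)$ with partner in $W$ have degree one more than the other vertices of $R_0(B)$. Whenever two vertices of $R_0(B)$ have their partners outside $W$, use Corollary~\ref{gap}(a) to give them nonnegative excess. This colors at most $2m$ vertices of $R_0(B)$, and these have no neighbors in the other sets $R_0(B')$. After doing this for all such cells, apply Lemma~\ref{release} to them. Then apply it, as long as possible, to any further cell $B$ for which two vertices of $R_0(B)$ have their partners in the free set.

Suppose that a nonempty family $\mathcal G_1\subseteq\mathcal G$ is left. For $B\in\mathcal G_1$, all but at most two vertices of $R_0(B)$ have their partner in $\Pi(\mathcal G_1)$. Let $B^*\in\mathcal G_1$ have the least parameter. At most $7|\Pi(B^*)|\le42n(B)/\tau$ vertices of $R_0(B)$ have their partner in $\Pi(B^*)$. So at least $n(B)/8$ have it in $\Pi(\mathcal G_1\setminus\{B^*\})$. Thus $\mathcal G_1\setminus\{B^*\}$ is nonempty and contradicts the minimality of $\mathcal G$. Hence no cell is left, and $G[W]$ is reducible.
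\end{proof}

\subsection{Random labels}
A vertex is \textbf{plain} if it lies in a cell but not in $\Pi$. An ordinary cell with at least two vertices in $\Pi$ is \textbf{idle}. For every cell $B$ that is not idle, the pigeonhole principle gives a set $T(B)\subseteq B$ of at least $n/20$ plain vertices, and a number $j=j(B)\in\{0,1,2\}$, of one of the following kinds.
\begin{enumerate}[label=(\arabic*)]
\item $B$ is ordinary, each vertex of $T(B)$ has at least two small plain outer neighbors, and $j=2$.
\item $B$ is ordinary. Each vertex of $T(B)$ has at least two small outer neighbors, at most one of which is plain. It has exactly $2-j$ outer neighbors in $\Pi$ if $j\ge1$, and at least two if $j=0$.
\item $B$ is special, and $T(B)$ consists of vertices given by Lemma~\ref{acyclic}. Either all their partners are in $\Pi$ and $j=0$, or none is and $j=1$.
\end{enumerate}
Cells of kind (1) are \textbf{static}. Cells of kinds (2) and (3) with $j\ge1$ are \textbf{dynamic}. In a dynamic cell, each vertex of $T(B)$ has at least $j$ small outer neighbors outside $\Pi$, and at most one small plain outer neighbor.

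For each $v\in T(B)$, \textbf{designate} two small plain outer neighbors if $B$ is static, and the only such neighbor, if there is one, if $B$ is dynamic. These are adjacent to fewer than $2\tau$ vertices of $B$. The graph joining each $v$ to those other vertices of $T(B)$ is therefore $4\tau$-degenerate. So there is $T'(B)\subseteq T(B)$ of size at least $n/(100\tau)$ such that no designated neighbor of a vertex of $T'(B)$ is adjacent to another vertex of $T'(B)$.

Now let $\eps=10^{-4}$. Independently, give each plain vertex the label $1$, $2$ or $3$, each with probability $\eps$, and otherwise no label. Fix an order of the static cells. A vertex is \textbf{early} for a static cell $B$ if it has label $1$, or if it has label $2$ and lies in an earlier static cell. For $v\in B$, let $\ell(v)$ be the number of its outer neighbors that are not early.

\begin{lemma}\label{labels}
Some labeling has the following properties.
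\begin{enumerate}[label=(\alph*)]
\item Each vertex $v$ has at most $d(v)/2000$ labeled neighbors.
\item Each heavy vertex has two unlabeled neighbors in cells.
\item For each dynamic cell $B$, there is a set $S(B)\subseteq T'(B)$ of at least $10^8m$ vertices with label $2$, all of whose designated neighbors have label $3$.
\item For each static cell $B$, there is an integer $\beta$ such that $T'(B)$ contains $4m$ vertices with label $2$ and $\ell\ge\beta$, and two unlabeled vertices with $\ell\le\beta-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define bad events for Lemma~\ref{LLL}. In each case its condition (i) follows from the Chernoff bound, with an absolute $c>0$, once $C$ is large.

For (a), the event is that more than $4\eps d(v)$ vertices of $N^-(v)$ are labeled, and its size is $d(v)$. For (b), fix $2n$ neighbors as in the definition of a heavy vertex. The event is that fewer than two of them are unlabeled, and its size is $2n$. In both cases $D_i=V_i$ is the set of labels involved.

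For (c) and (d), the event is that the property fails at $B$, and its size is $n(B)$. It is determined by the labels of vertices with a neighbor in $B$. Let $D_i$ consist of the labels of $T'(B)$ and of its designated neighbors, and fix all other labels. In (c), the vertices of $T'(B)$ qualify independently, each with probability at least $\eps^2$. In (d), $\ell(v)$ equals a fixed number $\beta(v)$ minus the number of early designated neighbors of $v$. Let $\beta$ be a median of the numbers $\beta(v)$. Each $v$ with $\beta(v)\ge\beta$ has label $2$ and $\ell(v)\ge\beta$ with probability at least $\eps/2$. Each $v$ with $\beta(v)\le\beta$ is unlabeled and has $\ell(v)\le\beta-2$ with probability at least $\eps^2/2$. Different vertices again behave independently.

It remains to check condition (ii) for the label of a plain vertex $u$. The events for (a) contribute at most $1$, by Lemma~\ref{order}. At most $d(u)$ events for (b) involve $u$, and each has size at least $d(u)$, so they contribute at most $1$. Since $u$ is not heavy, it has neighbors in fewer than $2n$ cells with parameter $n$. So the events for (c) and (d) contribute at most $\sum_{n\ge2}2n^{-8}\le1$.
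\end{proof}

\subsection{The coloring}
Fix such a labeling and an $m$-cover of $G$. In Steps 1 and 2 we color every vertex that lies neither in a cell nor in $\Pi$, together with some labeled vertices, so that the following holds:
\begin{equation}\label{goal}
\text{if $B$ is not idle, then two uncolored vertices of $T(B)$ have excess at least $j(B)-1$.}\tag{$**$}
\end{equation}
Vertices of $\Pi$ and unlabeled vertices of cells stay uncolored in these steps. By Lemma~\ref{labels}(a), a labeled vertex can therefore be colored at any time, and \eqref{goal} is automatic when $j(B)=0$.

\medskip\noindent\textbf{Step 1: static cells.}
Color all vertices with label $1$, and then treat the static cells in order. When $B$ is reached, the colored vertices are exactly those that are early for $B$. So $\deg(v)-\ell(v)$ is the same for all uncolored $v\in B$. By Lemma~\ref{labels}(d) and Corollary~\ref{gap}(a), we can raise the excess of two unlabeled vertices of $T(B)$ to $1$ by coloring vertices of $B$ with label $2$. Then color the other vertices of $B$ with label $2$.

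\medskip\noindent\textbf{Step 2: dynamic cells.}
Let $p_1,\dots,p_q$ be the vertices with label $3$, followed by the vertices lying neither in a cell nor in $\Pi$, the latter in the reverse of the order in Lemma~\ref{cells}(d). We color $p_1,\dots,p_q$ in turn. By Lemmas~\ref{cells}(d) and~\ref{labels}(a),(b), each has two uncolored neighbors when it is reached. \textbf{Time $t$} is the interval in which exactly $p_1,\dots,p_t$ from this sequence have been colored, for $0\le t\le q$. Each dynamic cell $B$ will color some vertices of $S(B)$ at one or two chosen times.

We first check that no outer neighbor $y$ of a vertex of $S(B)$ lies in a set $S(B')$. Such a vertex $y$ is plain and has label $2$, so it is not designated, and hence it is large for $B$. Since $y\notin\Pi$, the cell $B$ is ordinary. Of the at least $\tau$ neighbors of $y$ in $B$, at most one is in $\Pi$, at most seven are in $K(B')$, and at most one is large for $B'$. So $y$ has two small plain outer neighbors, which is impossible because $B'$ is dynamic.

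Consequently, which outer neighbors of $S(B)$ are colored at each time is known in advance, and does not depend on what the dynamic cells do. Fix a dynamic cell $B$, and put $S=S(B)$ and $j=j(B)$. Each $v\in S$ has at least $j$ small outer neighbors among $p_1,\dots,p_q$.

If some vertex $y\notin K$ is adjacent to more than $|S|/100$ vertices of $S$, then $y$ is large. In this case replace $S$ by $S\cap N(y)$, for one such $y$. Every other outer neighbor of the new set has at most seven neighbors in it. In either case $|S|\ge10^6m$. For $v\in S$, let $h_t(v)$ be the number of its outer neighbors that are uncolored at time $t$, not counting $y$. Then:
\begin{itemize}
\item $h_t(v)$ is nonincreasing in $t$, and $h_0(v)\ge h_q(v)+j$;
\item $h_{t-1}$ and $h_t$ differ on at most $|S|/100$ vertices;
\item at any moment during time $t$, the number $\deg(v)-h_t(v)$ is the same for all uncolored $v\in S$.
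\end{itemize}

Let $\mu$ be an integer median of $h_q$ on $S$, and let $S^-=\{v\in S:h_q(v)\le\mu\}$. Let $t_1$ be the first time at which the set
\[
L=\{v\in S^-:h_{t_1}(v)\le\mu+j-1\}
\]
has at least $|S|/4$ vertices. At least $|S|/5$ vertices of $S$ have $h_{t_1}\ge\mu+j$. If $t_1=0$, this is true of all vertices with $h_q\ge\mu$. If $t_1>0$, it is true of $S^-\setminus L$, and $|L|\le|S|/4+|S|/100$. So at time $t_1$, Corollary~\ref{gap}(a) can give any four chosen vertices of $L$ nonnegative excess, without coloring a vertex of $L$. This achieves \eqref{goal} if $j=1$.

Let $j=2$, and let $t_2\ge t_1$ be the first time at which two vertices $z,z'\in L$ have $h_{t_2}\le\mu$. If $t_2=t_1$, the difference of degrees is at least two, and Corollary~\ref{gap}(a) raises $\ex(z)$ and $\ex(z')$ to $1$.

If $t_2>t_1$, then the set $L'=\{v\in L:h_{t_2}(v)\ge\mu+1\}$ has at least $|L|-1-|S|/100\ge|S|/5$ vertices. Choose two vertices $u,u'\in L'$. At time $t_1$, give $z,z',u,u'$ nonnegative excess. At time $t_2$, take disjoint $m$-subsets of $L'$, one containing $u$ and the other $u'$. By Corollary~\ref{gap}(b), they can be used to raise $\ex(z)$ and $\ex(z')$ to $1$. So \eqref{goal} holds in all cases.

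\medskip\noindent\textbf{Step 3: the remaining vertices.}
Every uncolored vertex now lies in a cell or in $\Pi$. Apply Lemma~\ref{release} to the special cells in the order of Lemma~\ref{acyclic}. The two vertices in \eqref{goal} have nonnegative excess if $j=1$, and their partners are already in the free set if $j=0$. We obtain a free set containing $\Pi$ and the uncolored vertices of all special cells.

An idle cell has two vertices in $\Pi$. In any other ordinary cell, the two vertices in \eqref{goal} have excess at least $j-1$ and at least $2-j$ neighbors in $\Pi$, so they can be added to the free set. In both cases the rest of the cell follows. Thus every $m$-cover of $G$ can be colored. This contradiction proves Theorem~\ref{STRUCT}, and with it Theorem~\ref{MAIN}. \qed

\section{Applications}\label{sec:app}
Throughout this section, $C$ is the constant of Theorems~\ref{MAIN} and~\ref{STRUCT}. Taking $m=1$ gives a degree type form of Theorem~\ref{DKM}.

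\begin{theorem}
If every vertex $v$ of a graph $G$ has a list of at least $\max\{\deg_G(v)-1,\omega(v),C\}$ colors, then $G$ is colorable from these lists. The same holds for DP-coloring.
\end{theorem}

In terms of the maximum degree, Theorem~\ref{MAIN} asks only that no color carries more than a fixed fraction of $\Delta-1$. The number of colors need not grow with $\Delta$.

\begin{theorem}
Let $\Delta\ge2$, and let $G$ have maximum degree at most $\Delta$ and no $K_\Delta$. Every valued cover of $G$ with $f(X_v)\ge\Delta-1$ for all $v$, and with all values at most $(\Delta-1)/C$, has a strictly $f$-degenerate transversal. In particular, $G$ is $(t_1,\dots,t_s)$-partitionable whenever $\sum t_i\ge\Delta-1$ and $\max t_i\le(\Delta-1)/C$.
\end{theorem}

The \textbf{list vertex arboricity} of a graph is the least $k$ such that it can be colored from any lists of size $k$ with every color class inducing a forest. Values in $\{0,2\}$ give the following bound. For odd $\Delta$, it is one less than the Brooks type bound $\lceil\Delta/2\rceil$ of \cite{BKT}.

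\begin{corollary}
A graph with maximum degree $\Delta\ge2C+1$ and no $K_\Delta$ has list vertex arboricity at most $\lceil(\Delta-1)/2\rceil$.
\end{corollary}

The Gallai type result in \cite{LWW} concerns the vertices of a minimal uncolorable cover with $\deg_G(v)\le f(X_v)$. Theorem~\ref{STRUCT} reaches the vertices whose degree is one larger.

\begin{theorem}
Let $(H,f)$ be a valued cover of $G$ with values at most $m$. Suppose that $H$ has no strictly $f$-degenerate transversal, but every $H-X_v$ has one. Let $D$ be a nonempty set of vertices $v$ with $\deg_G(v)\le f(X_v)+1$. Then some $v\in D$ has fewer than $Cm$ neighbors in $D$, or all but at most one of its neighbors in $D$ form a clique.
\end{theorem}
\begin{proof}
Otherwise $G[D]$ has a reducible induced subgraph $G[W]$, by Theorem~\ref{STRUCT}. Coloring $G-W$ leaves an $m$-cover of $G[W]$, so all of $G$ can be colored.
\end{proof}

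\section{Open discussions}\label{sec:open}
\subsection{Problem 1}
Condition \eqref{cond} forces every vertex to have at least $C$ colors of positive value, and Proposition~\ref{sharp}(ii) shows that three are not enough. We could not decide whether the number of such colors is all that matters. Our proof needs a common bound on the values, because this bound survives when part of the graph is colored, while the number of colors does not.

\begin{conjecture}
There is a constant $s_0$ such that a valued cover has a strictly $f$-degenerate transversal whenever every vertex $v$ has at least $s_0$ colors of positive value and $f(X_v)\ge\max\{\deg_G(v)-1,\omega(v)\}$.
\end{conjecture}

\subsection{Problem 2}
What is the least admissible $C$? The strong product of $C_5$ and $K_3$ is $8$-regular, with clique number $6$ and chromatic number $8$. So $C$ must exceed $7$.

\subsection{Problem 3}
For $k\ge2$, is there a constant $C_k$ such that values at most $m$, together with $f(X_v)\ge\max\{\deg_G(v)-k,\ \omega(v)+k-1,\ C_km\}$ for all $v$, guarantee a strictly $f$-degenerate transversal? Theorem~\ref{MAIN} is the case $k=1$. By Proposition~\ref{sharp}(i), the middle term could not be decreased for $k=2$.

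\end{document}
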